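\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\title{A Short Proof that Minimum Bisection is\\ Fixed Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\sc Minimum Bisection} asks whether the $n$ vertices of a graph can be divided into two halves joined by at most $k$ edges. Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh solved the problem in time $2^{\Oh(k^3)}n^3\log^3 n$. We give a short, self-contained proof of their theorem, with a deterministic running time of $2^{\Oh(k^3)}n^3\log^2 n$. In place of an unbreakable tree decomposition we use one greedy rule: contract an inclusion-wise minimal vertex set that has $d\le 2k$ outgoing edges and more than $2^d$ vertices. The structural properties needed for dynamic programming follow from this minimality in a few lines.
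\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of {\sc Minimum Bisection} consists of an $n$-vertex graph $G$ and an integer $k$, and a solution is a set of $\lfloor n/2\rfloor$ vertices with at most $k$ outgoing edges. The problem is NP-complete~\cite{GJS}. Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{CLPPS} settled its parameterized complexity with an algorithm running in time $2^{\Oh(k^3)}n^3\log^3 n$. The purpose of this paper is to prove their result by elementary means. One logarithmic factor disappears along the way.

\begin{theorem}\label{thm:main}
{\sc Minimum Bisection} can be solved deterministically in time $2^{\Oh(k^3)}n^3\log^2 n$.
\end{theorem}

\noindent
As in~\cite{CLPPS}, the algorithm also handles an arbitrary prescribed size of one side, and it can minimize the weight of the cut among solutions with at most $k$ edges.

\bigskip\noindent
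{\bf Our methods.}
We decompose the graph along edge cuts. A \emph{cluster tree} of $G$ is a rooted tree whose nodes are vertex sets, called \emph{clusters}. The root is $V(G)$, the leaves are the singletons, and every non-leaf cluster is the disjoint union of its children, of which there are at least two. Write $d(C)$ for the number of edges leaving $C$.

\begin{theorem}\label{thm:dec}
Given a connected graph $G$ with $n$ vertices and $m$ edges, and an integer $k\ge 1$, one can compute in time $2^{\Oh(k^3)}n^2m\log^2 n$ a cluster tree in which every non-leaf cluster $C$ has the following properties:
\begin{enumerate}[(i)]
\item $G[C]$ is connected and $d(C)\le 2k$;
\item if $C=A\uplus B$ and $|E(A,B)|\le k$, then one of the sets $A$, $B$ contains at most $4^k$ children of $C$ as subsets.
\end{enumerate}
\end{theorem}

The tree is built from the leaves up. We repeatedly contract an inclusion-wise minimal set $X$ satisfying
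\[
d(X)\le 2k\qquad\text{and}\qquad |X|>2^{d(X)},
\]
and we never revise a contraction. Theorem~\ref{thm:main} then follows by dynamic programming. As the children of a cluster are disjoint and interact only through ordinary edges, a step of the dynamic program consists of one round of colour coding and a knapsack computation. The only facts used without proof are the submodularity of the cut function, the Ford--Fulkerson algorithm, and a Chebyshev-type bound on $\mathrm{lcm}(1,\dots,L)$.

\bigskip\noindent
{\bf Related work on balanced separations.}
The earlier fixed parameter algorithms for the problem~\cite{CLPPS,lean,Kumabe,AKW} all begin by constructing a tree decomposition with small adhesions and unbreakable bags. In~\cite{CLPPS} the bags are carved out with important separators and then enlarged to make the adhesions unbreakable. Each bag is processed by solving a painting problem on a hypergraph. Cygan et al.~\cite{lean} obtained the running time $2^{\Oh(k\log k)}n^{\Oh(1)}$. They repeatedly rebuild a tree decomposition by the refinement step of Bellenbaum and Diestel~\cite{BD}, and control the number of steps with a two-part potential. Recently Kumabe~\cite{Kumabe} and, independently, Anand, Kipouridis and W\k{e}grzycki~\cite{AKW} reached $2^{\Oh(k)}n^{\Oh(1)}$. They combine new edge-unbreakable tree decompositions with important cuts, inclusion--exclusion, and logarithms of formal power series.

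The last three algorithms depend on $k$ more mildly than ours. Our gain is in the proof, which needs no tree decompositions, important separators, potential functions or power series.

\bigskip\noindent
{\bf Related work on graph decompositions.}
Further constructions of unbreakable tree decompositions, aimed mainly at speed, appear in~\cite{LSS,ALLLS,KorLean,LV,ALLS}. Closest to our argument is the work of Korhonen~\cite{KorLean,KorDyn}, which builds on that of Robertson and Seymour~\cite{GM10}. Working with hypergraphs, he calls a set \emph{well-linked} if it has no bipartition into two sets of smaller boundary. He uses the facts that cuts can be uncrossed with a well-linked set, that this survives repeated contraction, and that a set with boundary of size $d$ has a partition into at most $2^d$ well-linked sets. Lemma~\ref{lem:core}(c) and Claim~\ref{cl:round} below are edge-cut versions of the first two facts, and the third suggested our threshold. What we add is the observation that a \emph{minimal} set above this threshold is at once well-linked, connected and unbreakable, and that such a set is easy to find.

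Solving a part with a small boundary and then shrinking it is the theme of recursive understanding~\cite{KT,CCHPP}. Our two uses of colour coding~\cite{AYZ} follow random separation~\cite{CCC} and randomized contractions~\cite{CCHPP}. Note that Theorem~\ref{thm:dec} speaks only of edge cuts. The decomposition theorem for vertex separators from~\cite{CLPPS} is neither used nor reproved here.

\bigskip\noindent
{\bf Organisation of the paper.}
Section~\ref{sec:prelims} contains notation and two standard lemmas, with proofs. Theorem~\ref{thm:dec} is proved in Section~\ref{sec:dec} and Theorem~\ref{thm:main} in Section~\ref{sec:bis}. Section~\ref{sec:weights} adds weights, and Section~\ref{sec:conc} lists some questions.

\section{Preliminaries}\label{sec:prelims}

The input graph is simple, but contracted graphs may have parallel edges. For a vertex set $A$, let $\delta(A)$ be the set of edges with exactly one end in $A$, let $d(A)=|\delta(A)|$, and let $N(A)$ be the set of neighbours of $A$ outside $A$. The function $d$ is invariant under complementation, and it is submodular:
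\[
d(X\cup Y)+d(X\cap Y)\le d(X)+d(Y).
\]
A vertex set is \emph{connected} if it induces a connected subgraph. We say that $A$ \emph{splits} $C$ if both $C\cap A$ and $C\setminus A$ are nonempty. Throughout, $k\ge 1$ and
\[
b=2k^2+3k .
\]

The first lemma is the sparsification of Nagamochi and Ibaraki~\cite{NI}.

\begin{lemma}\label{lem:sparse}
In time $\Oh(kn^2)$ one can find a spanning subgraph $G'$ of $G$ with at most $(k+1)n$ edges such that every vertex set $A$ satisfies $\delta_{G'}(A)=\delta_G(A)$ or $d_{G'}(A)>k$.
\end{lemma}
\begin{proof}
Remove a maximal forest from $G$, $k+1$ times in succession, and let $G'$ be the union of these forests. If an edge of $\delta_G(A)$ is missing from $G'$, then each forest connects its ends, so each forest has an edge leaving $A$.
\end{proof}

The second lemma derandomizes colour coding by modular hashing, in the manner of~\cite{FKS,AYZ}. A \emph{colouring} always uses the colours white, grey and black.

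\begin{lemma}\label{lem:col}
Given a set $U$ of size at most $n$, one can list in time $2^{\Oh(k^3)}n\log^2 n$ a family $\F(U)$ of $2^{\Oh(k^3)}\log^2 n$ colourings of $U$ with the following property. Every partial colouring of $U$ that makes at most $4^k+1$ elements white, and at most $b$ elements grey or black, extends to a member of $\F(U)$.
\end{lemma}
\begin{proof}
Let $a=4^k+1+b$, and assume that $n\ge 16$ and $U\subseteq\{0,\dots,n-1\}$. For at most $a$ distinct integers from $[0,M)$, the product of their pairwise distances lies between $1$ and $M^{a^2}$. Since $\mathrm{lcm}(1,\dots,L)\ge 2^L$ for $L\ge 7$~\cite{Nair}, some positive integer $p=\Oh(a^2\log M)$ does not divide this product, so the integers stay distinct modulo $p$. Applying this twice, we see that on any set of at most $a$ elements of $U$ one of the maps
\[
h(x)=(x\bmod p_1)\bmod p_2,\qquad p_1\le L_1=\Oh(a^2\log n),\quad p_2\le L_2=\Oh(a^2\log L_1),
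\]
is injective. Let $\F(U)$ consist of all $g\circ h$, where $h$ is one of these maps and $g$ is a colouring of $\{0,\dots,L_2-1\}$ with at most $b$ non-white elements. This family has the extension property. Its size is at most
\[
L_1L_2(2L_2+1)^b\le a^{\Oh(b)}\log n\cdot(\ln\ln n)^{b+1}\le a^{\Oh(b)}(b+1)!\,\log^2 n=2^{\Oh(k^3)}\log^2 n,
\]
where we used $x^t\le t!\,e^x$ for $x=\ln\ln n$.
\end{proof}

\section{Decomposition}\label{sec:dec}

\subsection{Proof overview}

Suppose we contract a set that is minimal among those with few outgoing edges and many vertices. By minimality, no small cut of the current graph divides it into two big parts. However, property~(ii) concerns cuts of the original graph, and these may pass through earlier clusters. The threshold $2^{d(X)}$ resolves this. It ensures that a cut does not grow when we move all of $X$ to the side holding the majority of $X$. Every cut of $G$ can therefore be rounded, one contraction at a time, to a cut of the current graph.

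\subsection{Cores}

In this subsection and the next, $H$ is a connected multigraph with at least two and at most $n$ vertices, and with at most $m$ edges.

\begin{definition}[\bf core]
A set $X\subseteq V(H)$ is \emph{large} if $d(X)\le 2k$ and $|X|>2^{d(X)}$. A \emph{core} is an inclusion-wise minimal large set.
\end{definition}

The set $V(H)$ is large, so a core exists. Every core has at least two vertices.

\begin{lemma}\label{lem:core}
Let $X$ be a core.
\begin{enumerate}[(a)]
\item If $Y\subseteq X$ and $|Y|\ge |X|/2$, then $d(Y)\ge d(X)$.
\item $X$ is connected.
\item Every $Y\subseteq V(H)$ satisfies $\min\{d(Y\cup X),\,d(Y\setminus X)\}\le d(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $d(Y)<d(X)$, then $Y\ne X$ and $|Y|>2^{d(X)-1}\ge 2^{d(Y)}$. So $Y$ is large, contrary to the minimality of $X$.

(b) Suppose that $X=Y\uplus Y'$ with $|Y|\ge|Y'|>0$ and $E(Y,Y')=\emptyset$. As $H$ is connected, $d(Y')>0$. Hence $d(Y)=d(X)-d(Y')<d(X)$, contradicting (a).

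(c) Complementing $Y$ preserves $d(Y)$ and exchanges the two numbers under the minimum, so we may assume that $|X\cap Y|\ge|X|/2$. Then $d(X\cap Y)\ge d(X)$ by (a), and submodularity gives $d(Y\cup X)\le d(Y)$.
\end{proof}

\subsection{Finding a core}

\begin{lemma}\label{lem:find}
A core of $H$ can be found in time $2^{\Oh(k^3)}nm\log^2 n$.
\end{lemma}
\begin{proof}
For $u\in Z\subsetneq V(H)$, define a procedure $\test(u,Z)$ as follows. For each colouring in $\F(V(H))$ that makes $u$ white, let $S$ be the component of $u$ in the subgraph induced by the white vertices of $Z$. With at most $2k+1$ rounds of the Ford--Fulkerson algorithm, find a set $Y$ minimizing $d(Y)$ subject to $S\subseteq Y\subseteq Z$, or learn that the minimum exceeds $2k$. Accept if one of the sets $Y$ found is large. This takes time $2^{\Oh(k^3)}m\log^2 n$.

If the test accepts, then $Z$ contains a core. Conversely, \emph{the test accepts whenever $u\in X\subseteq Z$ for some core $X$}. Indeed, by Lemma~\ref{lem:core}(b) there is a connected set $S_0$ with $u\in S_0\subseteq X$ and $|S_0|=2^{d(X)}+1\le 4^k+1$. Some colouring in the family makes $S_0$ white and the at most $2k$ vertices of $N(X)$ black. For this colouring $S_0\subseteq S\subseteq X$. Thus $d(Y)\le d(X)$ and $|Y|\ge|S_0|>2^{d(Y)}$, so $Y$ is large.

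We now maintain a set $Z$, partitioned into nonempty \emph{groups}, under the invariant that $Z$ contains a core and every core contained in $Z$ is a union of groups. Initially $Z=V(H)$ and the groups are singletons. While there are two distinct groups $Q$ and $Q'$, pick $u\in Q$ and $u'\in Q'$ and proceed as follows.
\begin{itemize}
\item If $\test(u,Z\setminus Q')$ accepts, delete $Q'$ from $Z$.
\item Otherwise, if $\test(u',Z\setminus Q)$ accepts, delete $Q$ from $Z$.
\item Otherwise, no core inside $Z$ contains exactly one of $Q$ and $Q'$. Merge them into one group.
\end{itemize}
Each step preserves the invariant and lowers the number of groups. After fewer than $2n$ tests a single group remains, and by the invariant it is a core.
\end{proof}

\subsection{Constructing a decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Start with $H=G$. While $H$ has at least two vertices, find a core and contract it to one vertex, keeping parallel edges and deleting loops. There are fewer than $n$ contractions, so Lemma~\ref{lem:find} gives the running time.

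Each vertex $v$ of $H$ stands for a set $C_v\subseteq V(G)$. For $Y\subseteq V(H)$ put $C_Y=\bigcup_{v\in Y}C_v$, so that $d_H(Y)=d_G(C_Y)$. When a core $X$ is contracted, we create the cluster $C_X$ with children $C_v$ for $v\in X$. This yields a cluster tree. Property (i) follows from $d_H(X)\le 2k$ and, inductively, from Lemma~\ref{lem:core}(b).

\begin{claim}\label{cl:round}
At every stage, for every $A\subseteq V(G)$ there is a set $Y\subseteq V(H)$ with $d_H(Y)\le d_G(A)$ that contains every $v$ with $C_v\subseteq A$ and no $v$ with $C_v\cap A=\emptyset$.
\end{claim}
\begin{proof}
Initially take $Y=A$. Suppose a core $X$ is about to be contracted. If $Y$ splits $X$, use Lemma~\ref{lem:core}(c) to replace $Y$ by $Y\cup X$ or $Y\setminus X$ without increasing $d_H(Y)$. Now $Y$ defines a set in the contracted graph with the same outgoing edges. Vertices outside $X$ are unaffected. If $C_X\subseteq A$ or $C_X\cap A=\emptyset$, then we already had $X\subseteq Y$ or $X\cap Y=\emptyset$, respectively, and no replacement took place. So the new vertex also satisfies the requirement.
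\cqed\end{proof}

To prove (ii), let $C=C_X=A\uplus B$ with $|E(A,B)|\le k$, and consider $H$ just before the contraction of $X$. Since
\[
d_G(A)+d_G(B)=d_G(C)+2|E(A,B)|\le 4k,
\]
we may assume that $d_G(A)\le 2k$. Claim~\ref{cl:round} gives a set $Y$ with $d_H(Y)\le 2k$, and $Y\subseteq X$ because $A\subseteq C_X$. If $Y=X$, then every child of $C$ meets $A$, so $B$ contains no child. Otherwise $Y$ is not large, by the minimality of $X$. Then $|Y|\le 2^{d_H(Y)}\le 4^k$, so $A$ contains at most $4^k$ children.
\end{proof}

\section{Bisection}\label{sec:bis}

We now run a dynamic program over the cluster tree. In this section $\delta$ and $d$ always refer to $G$.

\subsection{Types}

\begin{definition}[\bf type, table]
For $A\subseteq C\subseteq V(G)$, the \emph{type} of $A$ in $C$ is the triple
\[
\tp_C(A)=\bigl(|A|,\ |E(A,C\setminus A)|,\ \delta(A)\cap\delta(C)\bigr).
\]
The second entry of a triple is its \emph{cost}. The \emph{table} $T(C)$ is the set of all types $\tp_C(A)$, for $A\subseteq C$, of cost at most $k$.
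\end{definition}

We combine triples by the following operations, where $\triangle$ is the symmetric difference:
\begin{align*}
(s,c,P)+(s',c',P')&=(s+s',\ c+c',\ P\triangle P'),\\
\pi_C(s,c,P)&=(s,\ c+|P\setminus\delta(C)|,\ P\cap\delta(C)).
\end{align*}
The empty sum is $\mathbf{0}=(0,0,\emptyset)$.

\begin{lemma}\label{lem:types}
Let $A=A_1\uplus\dots\uplus A_r\subseteq C$.
\begin{enumerate}[(a)]
\item If $A_i\subseteq C_i$ for pairwise disjoint sets $C_i\subseteq C$, then $\tp_C(A)=\pi_C\bigl(\sum_i\tp_{C_i}(A_i)\bigr)$.
\item If no edge joins two different sets $A_i$, then $\tp_C(A)=\sum_i\tp_C(A_i)$.
\item If $\tp_C(A)=(s,c,P)$, then $\tp_C(C\setminus A)=(|C|-s,\ c,\ \delta(C)\setminus P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $E(A,C\setminus A)=\delta(A)\setminus\delta(C)$ and $\delta(A)=\delta(A_1)\triangle\cdots\triangle\delta(A_r)$. In (a), an edge of $E(A_i,C_i\setminus A_i)$ has both ends in $C_i$, so it lies neither in $\delta(C)$ nor in any $\delta(A_j)$ with $j\ne i$. Hence $\delta(A)$ is the disjoint union of the sets $E(A_i,C_i\setminus A_i)$ and the third entry $P$ of the sum, and only $P$ can meet $\delta(C)$. This gives (a). In (b) the sets $\delta(A_i)$ are pairwise disjoint. For (c), each edge of $\delta(C)$ leaves exactly one of $A$ and $C\setminus A$.
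\end{proof}

We apply both operations to sets of triples elementwise, so that $T+T'=\{t+t':t\in T,\ t'\in T'\}$, and we always discard triples of cost greater than $k$. Neither operation lowers a cost, so discarding never loses a result of cost at most $k$.

\subsection{Dynamic programming}

Let $G$ be connected, and fix a non-leaf cluster $C$ of the tree from Theorem~\ref{thm:dec}. We compute $T(C)$ from the tables of its children. Let $\F$ be the family of Lemma~\ref{lem:col} for the set of children of $C$.

Consider a colouring $\chi\in\F$. Delete the black children from $G[C]$, and call the vertex sets of the remaining components \emph{blocks}. Since the children are connected, each block is a union of children. For a block $K$, let $W_K$ be the union of its white children, let $\mathcal{D}_K$ be the set of its grey children, and put
\[
E_K=\delta(W_K)\cup\bigcup_{D\in\mathcal{D}_K}\delta(D).
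\]
The block is \emph{narrow} if $|E_K|\le b$. A set $A\subseteq C$ \emph{fits} $\chi$ if $A$ lies in the union of the narrow blocks, and $W_K\subseteq A$ for every block $K$ that meets $A$.

\begin{lemma}\label{lem:fit}
If $C=A\uplus B$ and $|E(A,B)|\le k$, then $A$ or $B$ fits some $\chi\in\F$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:dec}(ii) we may assume that $A$ contains at most $4^k$ children. Colour these white, and colour grey the children that $A$ splits. Colour black those children inside $B$ that are adjacent to a white or grey child.

A grey child is not a singleton, so by Theorem~\ref{thm:dec}(i) it contains an edge of $E(A,B)$ and has at most $2k$ outgoing edges. Thus there are at most $k$ grey children, and the set $E^*$ of all edges leaving them has size at most $2k^2$. Every black child is joined to a white or grey child by an edge of $E^*\cup E(A,B)$, so there are at most $2k^2+k$ black children. Hence our partial colouring extends to some $\chi\in\F$.

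Under $\chi$ the set $A$ avoids the black children. Let $K$ be a block meeting $A$. By the choice of the black children, $K$ consists only of children that we coloured white or grey, so $W_K\subseteq A$. An edge leaving $W_K$ ends in a grey child of $K$, in a child that we coloured black, or outside $C$. Therefore $E_K\subseteq E^*\cup E(A,B)\cup\delta(C)$, and $|E_K|\le 2k^2+k+2k=b$.
\end{proof}

A set fitting $\chi$ is obtained by an independent choice in each narrow block $K$: take either nothing, or $W_K$ together with an arbitrary subset of each grey child. By Lemma~\ref{lem:types}(a), the types in $C$ of these choices, up to cost $k$, form the set
\begin{equation}\label{eq:block}
T_K=\{\mathbf{0}\}\ \cup\ \pi_C\Bigl(\bigl\{(|W_K|,0,\delta(W_K))\bigr\}+\sum_{D\in\mathcal{D}_K}T(D)\Bigr).
\end{equation}
No edge joins two blocks. By Lemma~\ref{lem:types}(b), the types of cost at most $k$ of the sets fitting $\chi$ therefore form the set
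\begin{equation}\label{eq:col}
T_\chi=\sum_{K\text{ narrow}}T_K .
\end{equation}
Finally, Lemma~\ref{lem:fit} and Lemma~\ref{lem:types}(c) give
\begin{equation}\label{eq:table}
T(C)=\bigcup_{\chi\in\F}\ \bigcup_{(s,c,P)\in T_\chi}\bigl\{(s,c,P),\ (|C|-s,\,c,\,\delta(C)\setminus P)\bigr\}.
\end{equation}

\subsection{The algorithm and its running time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute $T(V(G))$, which consists of the triples $(|A|,d(A),\emptyset)$ for all $A\subseteq V(G)$ with $d(A)\le k$. This table answers the question for every prescribed size of $A$ and every budget from $0$ to $k$. In particular, assuming $k\ge1$ loses nothing. By Lemma~\ref{lem:sparse} we may also assume that $m\le(k+1)n$.

Suppose first that $G$ is connected. Construct the tree of Theorem~\ref{thm:dec}, in time $2^{\Oh(k^3)}n^3\log^2 n$. The table of a leaf $\{v\}$ is $\{\mathbf{0},(1,0,\delta(\{v\}))\}$. The other tables are computed bottom-up by \eqref{eq:block}--\eqref{eq:table}.

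In every partial sum of \eqref{eq:block} the third entries are subsets of $E_K$, and in \eqref{eq:col} they are subsets of $\delta(C)$. Both edge sets have size at most $b$. So each set of triples fits in a Boolean array of size $(n+1)(k+1)2^b$, and two sets can be added in time $2^{\Oh(k^2)}n^2$ by trying all pairs. For one colouring of a cluster with $r$ children, we find the blocks and the sets $E_K$ in time $\Oh(n+m)$ and perform $\Oh(r)$ operations on sets of triples. The numbers $r$ add up to less than $2n$ over the whole tree, and each cluster uses $2^{\Oh(k^3)}\log^2 n$ colourings. The total time is $2^{\Oh(k^3)}n^3\log^2 n$.

If $G$ has components $V_1,\dots,V_r$, we treat each separately. By Lemma~\ref{lem:types}(a) we have $T(V(G))=T(V_1)+\dots+T(V_r)$, which takes fewer than $n$ further additions. To output a bisection, store with each triple one way in which it was obtained, and trace these choices back.
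\end{proof}

\section{Weighted variant}\label{sec:weights}

The same recurrences solve the weighted problem of~\cite{CLPPS}. We count an addition or comparison of weights as one step.

\begin{theorem}
Given $G$, weights $w\colon E(G)\to\mathbb{R}$ and integers $k$ and $s$, one can find in time $2^{\Oh(k^3)}n^3\log^2 n$ a set $A$ minimizing $w(\delta(A))$ subject to $|A|=s$ and $d(A)\le k$, or report that no set meets these constraints.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:sparse} preserves the feasible sets and their outgoing edges. With each triple of $T(C)$, store the least value of $w(E(A,C\setminus A))$ over the sets $A$ of that type. Adding triples adds their weights, applying $\pi_C$ to $(s,c,P)$ adds $w(P\setminus\delta(C))$, and complementing leaves the weight unchanged. These rules are correct because the proof of Lemma~\ref{lem:types} expresses the relevant edge sets as disjoint unions. Each rule is monotone in the weights of its arguments, so whenever a triple arises more than once it suffices to keep the smallest weight.
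\end{proof}

\section{Conclusions}\label{sec:conc}

Contracting minimal large sets provides all the structure needed to show that {\sc Minimum Bisection} is fixed parameter tractable. We end with three questions about this rule.

\begin{enumerate}[(a)]
\item The exponential threshold is what makes Lemma~\ref{lem:core}(a) work. Is there an equally short construction of a cluster tree in which both $d(C)$ and the bound in Theorem~\ref{thm:dec}(ii) are polynomial in $k$?
\item We search for each core from scratch. Can the work be shared between contractions, so as to build the tree in time nearly linear in $n$ for fixed $k$?
\item Parts (a) and (c) of Lemma~\ref{lem:core} use only that $d$ is integer-valued, symmetric and submodular. Oum and Soko\l{}owski~\cite{OS} ask whether bisection is fixed parameter tractable for other connectivity functions. For which of them do cores lead to such an algorithm?
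\end{enumerate}

\end{document}
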